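\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{problem*}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\sk}{(\Gamma,\alpha,\theta)}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Lifting without a polarization]{Lifting 1-Skeleta Without a Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDaniel proved that a polarized 1-skeleton with enough $2$-faces has a total lift exactly when its $2$-faces are level and have trivial normal holonomy. We show that the polarization can be replaced by the existence of a single source, which is a necessary condition, in complexity one, for GKM graphs of complexity two, and in any complexity when the holonomy group has no free subgroup of rank two. We also construct a complete simplicial fan whose 1-skeleton has no polarization, answering a question of McDaniel.
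\end{abstract}
\maketitle

\section{Introduction}
A $d$-valent 1-skeleton $\sk$ in $\R^n$ is a regular graph with a connection $\theta$ and with edge directions $\alpha$ that fit together like those of a simple polytope. Guillemin and Zara \cite{GZ} introduced these objects as combinatorial models of torus actions. A \emph{total lift} is a 1-skeleton in $\R^d$, with independent directions at every vertex, that projects onto the given one. McDaniel \cite[Theorem 1]{M} showed that a 1-skeleton with enough $2$-faces \emph{and a polarization} has a total lift if and only if
\[
(\dagger)\qquad\text{each $2$-face is level and has trivial normal holonomy.}
\]
A polarization is a covector that orients $\Gamma$ without cycles. It provides the Morse function on which that proof rests.

Later work has concentrated on GKM graphs. Kuroki \cite{K} gave a global criterion for the existence of lifts, which Goertsches and Solomadin \cite{GS} expressed through a representation of $\pi_1(\Gamma)$. We call the image of this representation the \emph{holonomy group}. They showed that the $2$-faces of a $3$-independent graph normally generate $\pi_1(\Gamma)$ if there is an acyclic orientation with one local maximum on each $2$-face. Without an acyclic orientation, total lifts are known for $4$-independent graphs of equivariantly formal manifolds when the \emph{complexity} $d-n$ is one \cite{GS} or two \cite{S2}, and in complexity three under a finiteness assumption \cite{S2}. These results use homological information coming from the manifold. For abstract graphs they fail \cite{S1}.

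In this paper we assume neither an acyclic orientation nor a manifold. Instead we ask only for one source, a vertex at which some covector is positive on every edge. Write $\lambda$ for the compatibility constants; GKM graphs have $\lambda\equiv1$.

\begin{theorem}\label{thm:main}
Let $\sk$ be an effective $d$-valent 1-skeleton in $\R^n$ with enough $2$-faces. Suppose that at least one of the following holds:
\begin{enumerate}[(i)]
\item $d\le n+1$;
\item $d\le n+2$ and $\lambda\equiv1$;
\item the holonomy group has no free subgroup of rank two;
\item for some generic covector, every oriented loop acts by a scalar on the space of linear relations among the edge directions at its base point.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\sk$ has a total lift;
\item $\sk$ is a projection of the 1-skeleton of a complete simplicial fan;
\item $\sk$ has a source and satisfies $(\dagger)$.
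\end{enumerate}
\end{theorem}

A polarization has a source and no oriented loops, so McDaniel's theorem is the case in which (iv) is vacuous. In cases (i) and (ii), the only global condition left is the source, and it cannot be omitted (Section \ref{sec:ex}). Conditions (iii) and (iv) both hold whenever a total lift exists. Hence we obtain a characterization with no standing hypothesis.

\begin{corollary}\label{cor:fan}
A 1-skeleton is a projection of the 1-skeleton of a complete simplicial fan if and only if it has enough $2$-faces, has a source, satisfies $(\dagger)$, and has no free subgroup of rank two in its holonomy group.
\end{corollary}

\begin{corollary}\label{cor:gkm}
Let $\sk$ be a signed GKM graph, so that the values of $\alpha$ generate $\Z^n$ and $\alpha(\theta_e(e'))-\alpha(e')\in\Z\alpha(e)$. Suppose $d\le n+2$. Then $\sk$ comes from a subtorus acting on a smooth complete toric variety if and only if it has a source and enough $2$-faces, all with trivial normal holonomy.
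\end{corollary}

We do not know whether the hypotheses (i)--(iv) can be removed altogether; see Section \ref{sec:end}. The next theorem shows that they do reach liftable 1-skeleta outside the polarized class. It solves the third problem in \cite[Section 5]{M}.

\begin{theorem}\label{thm:nopol}
There is a complete simplicial fan in $\R^4$ whose 1-skeleton admits no polarization.
\end{theorem}

To prove Theorem \ref{thm:main} we glue together one simplicial cone for each vertex of a covering of $\Gamma$, and follow straight lines out of the cone of a source. The main difficulty is that such a line might cross infinitely many cones in finite time. Lemma \ref{lem:slice} excludes this, one dimension at a time, provided that certain sets of corners are finite. Lemma \ref{lem:count} produces a flag of subspaces for which they are. The cones are those of \cite[Section 2]{M} and of the multi-fans of Hattori and Masuda \cite{HM}, and the covering is the one used in \cite{GS}. The general strategy follows completeness arguments for affine manifolds \cite{F,C}. The use of invariant measures for amenable holonomy goes back to Hirsch and Thurston \cite{HT}.

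Section 2 contains preliminaries and the proof of Theorem \ref{thm:nopol}. In Section 3 we build the cone complex, and in Section 4 we prove Theorem \ref{thm:main} and its corollaries. Section 5 contains concluding remarks, including a solution of the second problem in \cite[Section 5]{M}.

\section{1-Skeleta}
\subsection{Preliminaries}
Let $\Gamma$ be a finite connected simple $d$-valent graph. Write $E^p$ for the set of oriented edges leaving $p$, and $\bar e$ for the reverse of $e$. A \emph{connection} consists of bijections $\theta_e\colon E^p\to E^q$, one for each edge $e=pq$, with $\theta_e(e)=\bar e$ and $\theta_{\bar e}=\theta_e^{-1}$. An \emph{axial function} assigns vectors $\alpha(e)\in\R^n$ to the oriented edges. They are pairwise independent at each vertex, $\alpha(\bar e)=-\alpha(e)$, and for distinct $e,e'\in E^p$
\begin{equation}\label{eq:A3}
\alpha(e')=\lambda_e(e')\,\alpha(\theta_e(e'))+c_e(e')\,\alpha(e),\qquad \lambda_e(e')>0 .
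\end{equation}
Pairwise independence determines the constants. The span of $\alpha(E^p)$ does not depend on $p$. We replace $\R^n$ by this span, so that all 1-skeleta are \emph{effective}. A \emph{total lift} is an axial function $A$ for $(\Gamma,\theta)$ with values in $\R^d$, such that each $A(E^p)$ is a basis and $\alpha$ is the composite of $A$ with a linear map.

A covector $\xi$ is \emph{generic} if it vanishes on no $\alpha(e)$. An edge is then \emph{directed} if $\langle\xi,\alpha(e)\rangle>0$. A path is \emph{oriented} if all its edges are directed, and $p$ is a \emph{source} if all of $E^p$ is directed. The number $b_0$ of sources does not depend on $\xi$ \cite[Theorem 1.3.1]{GZ}; see also \cite[Section 2]{M}.

A \emph{$2$-face} is a cycle of $\Gamma$ that is preserved by the connection along its edges and has exactly one source of its own. There are \emph{enough $2$-faces} if any two edges at a vertex lie in one. The connection carries an edge normal to a $2$-face around that face. The face has \emph{trivial normal holonomy} if each normal edge returns to itself after one circuit. It is \emph{level} if, whenever a normal edge returns to itself along a loop in the face, the product of the constants $\lambda$ that it has met is $1$.

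The 1-skeleton of a complete simplicial fan has the maximal cones as vertices and the walls as edges. The direction of the edge from a cone to its neighbor is a normal to their wall that is positive on the first cone. This 1-skeleton has enough $2$-faces \cite[Section 2]{M}.

\subsection{Transport and Holonomy}
Let $L_p$ be the vector space with basis $[e]$, $e\in E^p$. Let $R_p$ be the kernel of the map $\alpha_p\colon L_p\to\R^n$, $[e]\mapsto\alpha(e)$. This is the space of \emph{relations} at $p$, and it has dimension $d-n$. For $e=pq$ define $P_e\colon L_p\to L_q$ by
\[
P_e[e]=-[\bar e],\qquad P_e[e']=\lambda_e(e')[\theta_e(e')]-c_e(e')[\bar e]\quad(e'\ne e).
\]
By \eqref{eq:A3} we have $\alpha_qP_e=\alpha_p$, and pairwise independence then gives $P_{\bar e}=P_e^{-1}$. Composing these maps defines the \emph{transport} $P_\gamma$ along a path $\gamma$, which carries relations to relations. The transports along loops at $p$ form the \emph{holonomy group}. The following lemma is a real version of criteria in \cite{K,GS}.

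\begin{lemma}\label{lem:hol}
A total lift exists if and only if the holonomy group is trivial. The transport around a $2$-face is trivial if and only if the face is level and has trivial normal holonomy.
\end{lemma}
\begin{proof}
A total lift $A$ satisfies \eqref{eq:A3} with the same constants as $\alpha$. So the isomorphisms $A_p\colon L_p\to\R^d$ satisfy $A_qP_e=A_p$, and the holonomy is trivial. Conversely, if the holonomy is trivial, transporting each $[e]$ to a fixed $L_p$ defines a total lift.

Let $P$ be the transport around a $2$-face through $p$, and let $L'\subset L_p$ be spanned by the two edges of the face at $p$. Then $P$ preserves $L'$. On $L_p/L'$ it permutes the normal edges as the connection does, and multiplies them by the products of the constants $\lambda$. So the two conditions together say that $P$ is trivial on $L_p/L'$. In that case $(P-1)L_p\subset L'\cap R_p=0$.
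\end{proof}

\subsection{Examples}\label{sec:ex}
Take the edge graph of the regular hexagonal tiling of $\R^2$, modulo a sufficiently sparse lattice of translations. Let $\alpha$ be given by the edge vectors and $\theta$ by the hexagons. Here $d=3$, $n=2$ and $\lambda\equiv1$. There are enough $2$-faces, and $(\dagger)$ holds. But the three directions at each vertex sum to zero, so there is no source. By Theorem \ref{thm:main} there is no total lift. Periodic examples without lifts were used in \cite{S1}.

Our second example is built from the familiar twisted triangulation of a triangle, which has a cycle as seen from its center; compare \cite{E,JR}.

\begin{proof}[Proof of Theorem \ref{thm:nopol}]
Let $a_1,a_2,a_3$ be independent vectors and put $b_i=5a_i+2a_{i+1}+a_{i+2}$, with indices modulo $3$. The cone on $a_1,a_2,a_3$ is triangulated by the seven cones
\[
S_i=(a_i,a_{i+1},b_{i+1}),\qquad S_i'=(a_i,b_{i+1},b_i),\qquad (b_1,b_2,b_3),
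\]
whose determinants $2$, $1$ and $104$ are all positive. Use coordinates $x_i$ in the basis $a_i$. The wall between $S_{i-1}$ and $S_i'$ is the zero set of $2x_{i+2}-x_{i+1}$, which is positive on $S_{i-1}$. The wall between $S_i'$ and $S_i$ is the zero set of $5x_{i+2}-2x_{i+1}$, which is positive on $S_i'$. All six forms are positive on an open cone $D$ containing $(1,1,1)$. So every point of $D$ orients the loop $S_3,S_1',S_1,S_2',S_2,S_3',S_3$.

Identify $\R^4$ with $\mathbb C^2$. For each unit vector $\xi_0$ put $\rho=\sqrt{-1}\,\xi_0$, and choose a basis $u_1,u_2,u_3$ of $\rho^\perp$ with sum $\xi_0$. The set
\[
\{x_1u_1+x_2u_2+x_3u_3+t\rho : x\in D,\ t\in\R\}
\]
is an open cone containing $\xi_0$. Finitely many of these sets cover the unit sphere, and the corresponding vectors $\rho$ are distinct.

For each of them put $a_j=\rho+\varepsilon u_j$. The rays through $\rho,a_1,a_2,a_3$ meet the unit sphere on the boundary of a cap whose radius tends to zero with $\varepsilon$. Choose $\varepsilon$ so small that the caps are disjoint. Add finitely many points of the sphere outside the caps, so that the convex hull of all the points has the origin in its interior. Each quadruple spans a facet of this hull. Triangulate the other facets without new vertices. This gives a complete simplicial fan containing each cone $(\rho,a_1,a_2,a_3)$.

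Now subdivide each wall $(a_1,a_2,a_3)$ as above, and join its seven pieces to the remaining ray of each of the two adjacent maximal cones. The boundary of the wall is not subdivided, and no maximal cone contains two of these walls. So the result is again a complete simplicial fan. Any generic $\xi$ lies in one of our open sets, and it orients the loop formed by the joins of $\rho$ with the cones $S_i,S_i'$.
\end{proof}

Generic projections of this 1-skeleton to $\R^3$ or $\R^2$ also have total lifts and no polarization.

\section{The Cone Complex}
Throughout this section, $\sk$ has enough $2$-faces and satisfies $(\dagger)$.

\subsection{Construction}
Attach a disc to $\Gamma$ along each $2$-face. Let $\tilde\Gamma$ be the graph of the universal cover of the resulting complex, and let $G$ be its deck group. By Lemma \ref{lem:hol}, transport in $\tilde\Gamma$ is independent of the path. Fix a vertex $p$ of $\tilde\Gamma$, and let $A(e)\in L_p$ be the transport of $[e]$. Then $A$ satisfies \eqref{eq:A3}, and each $A(E^q)$ is a basis. The group $G$ acts linearly on $L_p$, with $gA(e)=A(ge)$.

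Put $M=L_p^*$, and let $W\subset M$ be the annihilator of $R_p$. We identify $W$ with $(\R^n)^*$, so that $\langle w,A(e)\rangle=\langle w,\alpha(e)\rangle$ for $w\in W$. In particular, \emph{$G$ fixes $W$ pointwise}. For each vertex $q$ of $\tilde\Gamma$ define
\[
X_q=\{x\in M:\langle x,A(e)\rangle\ge0\text{ for all }e\in E^q\}.
\]
If $e=qq'$, then by \eqref{eq:A3} the cones $X_q$ and $X_{q'}$ lie on opposite sides of their common facet $\langle x,A(e)\rangle=0$.

Take a copy $C_q$ of each $X_q$, and glue the copies along these facets. This gives a polyhedral complex $\N$, with the quotient topology, and a $G$-equivariant map $\pi\colon\N\to M$ that maps each $C_q$ bijectively to $X_q$. As for any such complex, $\N$ is Hausdorff, and any union of cones $C_q$ is closed.

A point of $\N$ is \emph{regular} if it lies in finitely many cones and $\pi$ maps a neighborhood of it homeomorphically onto an open set. The regular points form an open set, invariant under $G$ and under positive scalars. A compact set of regular points meets only finitely many cones.

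\begin{definition}
The 1-skeleton is \emph{spherical} if $G$ is trivial and $\pi$ is a bijection.
\end{definition}

In that case $\N$ is a finite complex, so $\pi$ is a homeomorphism. Each $X_q\cap X_{q'}$ is convex and is a union of common faces, hence is a single face. Thus the $X_q$ form a complete simplicial fan, whose 1-skeleton $(\Gamma,A,\theta)$ is a total lift.

\subsection{Faces}
Let $q$ be a vertex of $\Gamma$ and let $I\subset E^q$ be nonempty. Starting from $(q,I)$, allow moves from $(q',I')$ to $(q'',\theta_e(I'))$ along any edge $e=q'q''$ in $I'$. The pairs that can be reached are the vertices of an $|I|$-valent 1-skeleton $F(q,I)$ in the span of $\alpha(I)$. Its transport maps are restrictions of those of $\Gamma$. Its space of relations at $(q',I')$ is the intersection of $R_{q'}$ with the span of $I'$.

Since normal holonomy is trivial, a $2$-face of $\Gamma$ through two edges of $I'$ closes up in $F(q,I)$ after one circuit. Hence $F(q,I)$ has enough $2$-faces, and it satisfies $(\dagger)$ by Lemma \ref{lem:hol}. For a vertex $q$ of $\tilde\Gamma$, we write $F(q,I)$ for the face defined by its image in $\Gamma$.

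\begin{lemma}\label{lem:reg}
Let $z\in C_q$, and put $I=\{e\in E^q:\langle\pi(z),A(e)\rangle=0\}$. If $I$ is empty or $F=F(q,I)$ is spherical, then $z$ is regular.
\end{lemma}
\begin{proof}
The first case is clear. In the second, the pairs $(q',I')$ reached from $(q,I)$ in $\tilde\Gamma$ form a connected covering of $F$, in which every $2$-face lifts to a closed loop. The deck group attached to $F$ is trivial, so this covering is $F$ itself.

The vertices $q'$ that occur are exactly those with $z\in C_{q'}$, and $I'$ is the set of edges at $q'$ on which $\pi(z)$ vanishes. Near $z$, only the inequalities and gluings indexed by the sets $I'$ matter. Hence near $z$ the map $\pi$ is the product of the corresponding map for $F$ with the identity map of $A(I)^\perp$.
\end{proof}

\subsection{Admissible Sources}
The next definition puts the hypotheses of Theorem \ref{thm:main} into a form that passes to faces.

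\begin{definition}
A source $p$ of a generic covector $\xi$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(M)] There is a Borel probability measure $\mu$ on the space of complete flags in $R_p$ whose transports along the oriented paths starting at $p$ form a finite set.
\item[(G)] We have $\lambda\equiv1$ and $d\le n+2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:inherit}
Let $p$ be an admissible source, and let $q$ be the end of an oriented path from $p$. If $I\subset E^q$ is a nonempty set of directed edges, then $(q,I)$ is an admissible source of $F(q,I)$.
\end{lemma}
\begin{proof}
Clearly $(q,I)$ is a source, and (G) is inherited. Intersecting a complete flag in $R_{q'}$ with the span of $I'$, and deleting repetitions, gives a complete flag of relations for $F(q,I)$. This operation is Borel and commutes with transport. In case (M), transport $\mu$ to $q$ and push it forward by this operation. Oriented paths in $F(q,I)$ map to oriented paths in $\Gamma$, so the new measure has finitely many transports.
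\end{proof}

\section{Lifting 1-Skeleta}
Theorem \ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:sph}
A 1-skeleton that has enough $2$-faces, satisfies $(\dagger)$, and has an admissible source is spherical.
\end{theorem}

We use induction on $d$. For $d=1$ the graph is a single edge and the claim is clear. For $d=2$ the graph is a $2$-face, so $G$ is trivial. Consecutive cones lie on opposite sides of a common ray, so they wind around the origin, and they do so $b_0=1$ times.

Assume from now on that $d\ge3$, so that $n\ge2$, and that Theorem \ref{thm:sph} holds for smaller valency. Choose the base vertex $p$ of $\tilde\Gamma$ above an admissible source of $\xi$. Then $\xi\in W$ is an interior point of $X_p$.

\subsection{Lines From a Source}
Choose a complement $Y$ to $\R\xi$ in $M$ and a norm on $Y$. Write $(y,t)$ for the point $y-t\xi$. Fix $a>0$ such that $(y,t)$ is interior to $X_p$ whenever $t<-a|y|$.

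For $y\ne0$, lift the line $t\mapsto(y,t)$ to the regular part of $\N$, starting in $C_p$ for $t\ll0$. Let $(-\infty,f(y))$ be the maximal interval on which the lift exists. Lifts through a local homeomorphism on a Hausdorff space are unique, and on compact intervals they persist under perturbation. Therefore $f$ is lower semicontinuous, and the lifts combine into a continuous section of $\pi$,
\[
s\colon\Omega=\{(y,t):y\ne0,\ t<f(y)\}\longrightarrow\N .
\]
Both $\Omega$ and $U=s(\Omega)$ are open and invariant under positive scalars.

\begin{lemma}\label{lem:basic}
The section $s$ has the following properties.
\begin{enumerate}
\item If $B\subset\Omega\cap X_q$ is connected and $s(B)$ meets $C_q$, then $s(B)\subset C_q$.
\item The sets $gU$, $g\in G$, are pairwise disjoint.
\item If $C_q$ meets $U$, then $q$ is the end of an oriented path from $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
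(1) The map $s$ and the inclusion $B\to C_q$ are both sections of $\pi$ over $B$. They agree on a closed set. This set is also open, because the values of $s$ are regular.

(2) Start at a point of $U\cap gU$ and move in the direction $\xi$. Since $g\xi=\xi$ and lifts are unique, the path eventually lies in the interiors of both $C_p$ and $C_{gp}$. So $gp=p$, and $g=1$.

(3) The open set $U$ meets the interior of $C_q$. There are only countably many cones, so we can reach this interior along a line that misses all their faces of codimension two. The lifted line crosses finitely many facets on the way. When it leaves a cone through the facet of an edge $e$, we have $\langle-\xi,A(e)\rangle<0$, so $e$ is directed.
\end{proof}

Call a nonzero $y\in Y$ \emph{good} if its lifted line meets only finitely many cones. Call a subspace $H\supset W$ \emph{good} if all nonzero elements of $Y\cap H$ are good.

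\begin{lemma}\label{lem:good}
Good lines have the following properties.
\begin{enumerate}
\item If $y$ is good, then $f(y)=\infty$. Moreover the lifted line ends in the interior of a cone $C_{p'}$ such that $-\xi$ is interior to $X_{p'}$.
\item The subspace $W$ is good.
\item If $H$ is good, there are an open cone $O\subset Y\setminus0$ containing $(Y\cap H)\setminus0$ and a finite set $S$ of vertices with the following property. Every $y\in O$ is good, and its lifted line meets only cones $C_q$ with $q\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:basic}(1), some cone $C_q$ contains $s(y,t)$ for all $t$ sufficiently close to $f(y)$. Suppose that $f(y)<\infty$, and put $x=(y,f(y))\in X_q$. Let $I\subset E^q$ be the set of edges on which $x$ vanishes. It is a proper subset, since $x\ne0$. We have $x+\delta\xi\in X_q$ for small $\delta>0$, and $\xi$ is generic, so all edges in $I$ are directed.

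If $I$ is nonempty, then $F(q,I)$ is spherical by Lemma \ref{lem:basic}(3), Lemma \ref{lem:inherit} and the inductive hypothesis. In either case, Lemma \ref{lem:reg} shows that the point of $C_q$ over $x$ is regular. So the lift extends past $f(y)$, a contradiction.

Thus $f(y)=\infty$ and $-\xi\in X_q$. By genericity $-\xi$ is an interior point, and hence so is $(y,t)$ for large $t$.

(2) Let $y\in Y\cap W$ be nonzero, and suppose its lifted line meets both $C_q$ and $C_{gq}$. The line in $M$ is fixed pointwise by $g$, so it meets $X_q$ and $X_{gq}$ in the same interval. By Lemma \ref{lem:basic}(1), every point of the lift that lies in $C_q$ also lies in $C_{gq}$. A regular point lies in finitely many cones. So the lift meets finitely many cones in each of the finitely many $G$-orbits.

(3) By (1), a good line consists of a tail in the interior of $C_p$, a compact segment, and a tail in the interior of some $C_{p'}$. Nearby lines have tails in the same interiors. Their middle segments miss the closed union of the cones that the given segment misses. Now use the compactness of the unit sphere of $Y\cap H$.
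\end{proof}

\subsection{Adding One Dimension}
Let $H\supset W$ be a subspace. A point $x\in\Omega\cap H$ is a \emph{corner} of $H$ if, for some $q$, we have $s(x)\in C_q$ and $x$ spans an extreme ray of $X_q\cap H$.

\begin{lemma}\label{lem:slice}
Let $H$ be good, let $y_1\in Y\setminus H$, and put $H'=H+\R y_1$. Suppose that every bounded subset of the affine spaces $\pm y_1+H$ contains only finitely many corners of $H'$. Then $H'$ is good.
\end{lemma}
\begin{proof}
Put $\Pi=y_1+H$. We first show that $f=\infty$ on $Y\cap\Pi$. Take $O$ and $S$ from Lemma \ref{lem:good}(3). There is an $r$ such that every $y\in Y\cap\Pi$ with $|y|>r$ lies in $O$.

Suppose that $f$ is finite somewhere on $Y\cap\Pi$. By lower semicontinuity it attains a finite minimum $m=f(y_*)$ there. The half-space $D=\{(y,t)\in\Pi:t<m\}$ is then contained in $\Omega$.

Let $C_q$ be a cone met by the lifted line of $y_*$, with $q\notin S\cup\{p\}$. The convex set $X_q\cap D$ is mapped into $C_q$, by Lemma \ref{lem:basic}(1). Its points satisfy $|y|\le r$, because $q\notin S$. They also satisfy $t\ge-ar$, because $q\ne p$. Thus $X_q\cap D$ is a nonempty subset of the bounded set
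\[
B=\{(y,t)\in\Pi:|y|\le r,\ -ar\le t<m\}.
\]
It follows that $t$ attains its minimum on the polyhedron $X_q\cap\Pi$ at a vertex $x\in B$, and that $s(x)\in C_q$. Since $\Pi$ is an affine hyperplane of $H'$ missing the origin, $x$ is a corner of $H'$.

There are finitely many corners in $B$, and each of their images under $s$ lies in finitely many cones. So there are only finitely many possible $q$, which means that $y_*$ is good. This contradicts Lemma \ref{lem:good}(1).

The same argument applies to $-y_1$. By homogeneity, $f=\infty$ on all of $(Y\cap H')\setminus0$. Since $n\ge2$, there is a nonzero $y_0\in Y\cap H$, and its lifted line ends in some $C_{p'}$ as in Lemma \ref{lem:good}(1). For large $a'$, the set
\[
\{(y,t):0\ne y\in Y\cap H',\ t\ge a'|y|\}
\]
lies in $\Omega$ and in the interior of $X_{p'}$. It is connected, because $\dim(Y\cap H')\ge2$. By Lemma \ref{lem:basic}(1), $s$ maps it into the interior of $C_{p'}$. So each lifted line in $H'$ lies in the interior of $C_p$ or of $C_{p'}$ outside a compact interval. Hence $H'$ is good.
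\end{proof}

\begin{lemma}\label{lem:count}
There is a complete flag $W=H_0\subset H_1\subset\dots\subset H_{d-n}=M$ in which every step satisfies the finiteness hypothesis of Lemma \ref{lem:slice}.
\end{lemma}
\begin{proof}
Fix a finite set of representatives $q_0$ for the $G$-orbits of vertices. Below, $\sigma$ denotes a face of $X_{q_0}$, which we also regard as a face of $C_{q_0}$.

\emph{Case (M).} Taking annihilators, we regard $\mu$ as a measure on the complete flags $\Phi=(H_j)$ from $W$ to $M$. Fix $j$. Every extreme ray of $X_{gq_0}\cap H_j$ has the form $g\sigma\cap H_j$. Consider the Borel sets
\[
\mathcal A_g=\mathcal A_g(q_0,\sigma)=\{\Phi:\sigma\cap H_j\text{ is a ray that meets }g^{-1}U\text{ in }C_{q_0}\}.
\]
For fixed $(q_0,\sigma)$ they are pairwise disjoint, by Lemma \ref{lem:basic}(2) and the invariance of $U$ under scaling. The number of rays of corners of $H_j$ is at most the number $N_j(\Phi)$ of triples $(q_0,\sigma,g)$ with $g^{-1}\Phi\in\mathcal A_g$.

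If $\mathcal A_g$ is nonempty, then $C_{gq_0}$ meets $U$. By Lemma \ref{lem:basic}(3), there is then an oriented path from $p$ to $gq_0$. The measure $(g^{-1})_*\mu$ is the transport of $\mu$ along the image of this path in $\Gamma$, read in the basis $A(E^{q_0})$. By (M), only finitely many measures arise in this way. Let $\nu$ be their sum, which is a finite measure. Then
\[
\int N_j\,d\mu=\sum_{q_0,\sigma}\sum_g(g^{-1})_*\mu(\mathcal A_g)\le\sum_{q_0,\sigma}\nu\Bigl(\bigsqcup_g\mathcal A_g\Bigr)<\infty .
\]
So for $\mu$-almost every flag, all the $N_j$ are finite. A ray meets each of $\pm y_1+H_{j-1}$ at most once, so any such flag will do.

\emph{Case (G).} If $d\le n+1$ there is only one flag, and (M) holds. So let $d=n+2$. The corners of $H_2=M$ lie on extreme rays of the cones $C_q$. By Lemma \ref{lem:basic}(2), each $G$-orbit of such rays contributes at most one ray. So the last step is satisfactory for every choice of $H_1$, and it remains to choose $H_1$.

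Since $\lambda\equiv1$, each $P_e$ has determinant $\pm1$. As $G$ fixes $W$, it preserves area on the plane $M/W$. Also because $\lambda\equiv1$, the functions $\sum_{e\in E^q}\langle x,A(e)\rangle$ on the cones $C_q$ agree on common facets. They define a continuous $G$-invariant function $\varphi$ on $\N$. Along a lifted line, $\varphi$ is piecewise linear, with slopes among the finitely many numbers $-\sum_{e\in E^q}\langle\xi,\alpha(e)\rangle$. Since every line starts in $C_p$, it follows that $\varphi\circ s$ is bounded on $B\cap\Omega$ for every ball $B\subset M$.

Let $\pr\colon M\to M/W$ be the projection. A vertex of $X_q\cap(y_1+W)$ vanishes on $n$ edges whose directions form a basis of $\R^n$. So it lies on a two-dimensional face of $X_q$ on whose span $\pr$ is injective. For such a face $\sigma$ of $C_{q_0}$, put
\[
D_g=\sigma\cap g^{-1}s(B\cap\Omega).
\]
These sets are pairwise disjoint. They lie in a bounded subset of $\sigma$, because $\varphi$ is bounded on their union. Hence
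\[
\sum_g\operatorname{area}\bigl(\pr(gD_g)\bigr)=\sum_g\operatorname{area}\bigl(\pr(D_g)\bigr)<\infty .
\]
So almost every $v\in M/W$ lies in only finitely many of the sets $\pr(gD_g)$, and each of these accounts for at most one point over $v$.

Choose $v\ne0$ so that this holds for both $v$ and $-v$, for all pairs $(q_0,\sigma)$, and for all balls $B$ of integer radius about the origin. Choose $y_1\in Y$ over $v$, and put $H_1=W+\R y_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first finish the induction.

\begin{proof}[Proof of Theorem \ref{thm:sph}]
By Lemmata \ref{lem:good}(2), \ref{lem:slice} and \ref{lem:count}, the whole space $M$ is good. Therefore $\Omega=M\setminus\R\xi$.

Suppose that $C_q$ meets $U$. Since $d\ge3$, the set $X_q\setminus\R\xi$ is connected, so $s$ maps it into $C_q$. Every facet of $X_q$ has points outside $\R\xi$. Hence all neighbors of $C_q$ meet $U$ as well. As $\tilde\Gamma$ is connected, we conclude that
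\[
U=\N\setminus\pi^{-1}(\R\xi).
\]
This set is $G$-invariant, so $G$ is trivial by Lemma \ref{lem:basic}(2).

The map $\pi$ is a bijection from $U$ to $M\setminus\R\xi$. Its image is a finite union of closed cones, so $\pi$ is onto. A point of $\N$ over $\R\xi\setminus0$ is interior to its cone, by genericity. Two such points with the same image would contradict injectivity on $U$. Finally, all the cones share one apex. Thus $\pi$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a).

Suppose that $A$ is a total lift. Then $(\dagger)$ holds by Lemma \ref{lem:hol}. Each vertex is a source of $(\Gamma,A,\theta)$ for a suitable generic covector, because its directions form a basis. The number of sources is independent of the covector, so the pullback of a generic $\xi\in(\R^n)^*$ also has a source. This vertex is a source of $\sk$. Thus (a) implies (c).

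Suppose that (c) holds. Take a generic $\xi$, in case (iv) the given one, and let $p$ be a source. By Theorem \ref{thm:sph}, to prove (b) it suffices to show that $p$ is admissible.

In case (i) there is only one complete flag in $R_p$, so (M) holds. Case (ii) is condition (G).

In case (iii) we use the Tits alternative \cite{T}: a finitely generated linear group with no free subgroup of rank two is virtually solvable. The holonomy group is therefore amenable, and it fixes a probability measure on the compact space of flags in $R_p$. This measure has just one transport to each vertex, so (M) holds.

In case (iv), deleting a loop from an oriented path does not change its effect on flags. There are finitely many paths without loops, so any point mass satisfies (M).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:fan} and \ref{cor:gkm}]
A projection of the 1-skeleton of a complete simplicial fan has enough $2$-faces, and its holonomy group is trivial by Lemma \ref{lem:hol}. So Corollary \ref{cor:fan} and the necessity in Corollary \ref{cor:gkm} follow from case (iii) of Theorem \ref{thm:main}.

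For a signed GKM graph we have $\lambda\equiv1$, so all $2$-faces are level and case (ii) applies. The maps $P_e$ are unimodular integer matrices. Hence every $A(E^q)$ is a basis of the lattice $\Z^{E^p}$, and the fan is smooth. The surjection $\alpha_p\colon\Z^{E^p}\to\Z^n$ defines the required subtorus.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
Suppose that $\alpha$ is $4$-independent, meaning that any four directions at a vertex are independent. Then $(\dagger)$ is automatic, as observed in \cite[Section 5]{M}. Indeed, if $P$ is the transport around a $2$-face, then $P[e]-[e]$ is a relation among at most four edges. So a $4$-independent 1-skeleton with enough $2$-faces that satisfies one of (i)--(iv) has a total lift exactly when it has a source. This neither contains nor follows from the results of \cite{GS,S2} on manifolds, which allow unsigned graphs and impose no convexity on the $2$-faces.

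The second problem in \cite[Section 5]{M} asks for a polarized 1-skeleton with enough $2$-faces, all of them level, that is not a projection of a $3$-independent noncyclic 1-skeleton. Here is one. Let $u_1,\dots,u_4$ be $e_1,e_2,-e_1,-e_2\in\R^3$, and put $w=-e_3$ and $z_j=(u_j+e_3)/2$. Take the edges $u_ju_{j+1}$, $u_jw$, $u_jz_j$ and all $z_jz_k$, with $\alpha$ given by the edge vectors. Any two edges at a vertex lie in exactly one of the following convex polygons:
\[
z_jz_kz_l,\qquad u_ju_{j+1}w,\qquad u_ju_{j+1}z_{j+1}z_j,\qquad z_ju_jwu_{j+2}z_{j+2},\qquad u_1u_2u_3u_4 .
\]
These polygons define a connection and are its $2$-faces. The resulting $4$-valent 1-skeleton is embedded, hence polarized.

All its $2$-faces are level. For a normal edge not parallel to the face, the constants $\lambda$ are successive ratios of values of a covector vanishing on the directions of the face, so their product telescopes. The only other normal edges join a triangle $z_jz_kz_l$ to the fourth $z$-vertex, and for these $\lambda=1$. However, one circuit of $u_1u_2w$ carries $u_1z_1$ to $u_1u_4$, so there is no total lift. Any effective 1-skeleton projecting onto this one is therefore linearly isomorphic to it. It cannot be $3$-independent, because three of the edges at $z_1$ are coplanar.

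Our methods leave the following question open.

\begin{problem*}
Does every 1-skeleton with enough $2$-faces that has a source and satisfies $(\dagger)$ have a total lift?
\end{problem*}

By Theorem \ref{thm:main}, a counterexample would have complexity at least two, and at least three if it were a GKM graph. Its holonomy group would contain a free group of rank two. By Theorem \ref{thm:sph}, that holonomy group could not even preserve a probability measure on the flags of relations.

\end{document}
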